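\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remar}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GC}{\mathbf{G}}
\newcommand{\LC}{\mathbf{L}}
\newcommand{\PC}{\mathbf{P}}

\title{Weak adequacy and induced modules\\ for simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An absolutely irreducible module $V$ for a finite group $G$ in
characteristic $p$ is called weakly adequate if the $p$-regular elements
of $G$ span $\End(V)$. We prove that, for every prime $p$, infinitely many
finite simple groups have an irreducible module that is not weakly
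adequate. For $p=2$ and $p=3$ we find infinite families of such modules
that satisfy all the other conditions in the definition of an adequate
group. We also show that, for fixed $q\equiv 1 \pmod p$ and large $n$
coprime to $q-1$, weak adequacy fails for a positive proportion of the
irreducible modules of $SL_n(q)$.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$G$ be a finite irreducible subgroup of $GL(V)$, where $V$ is a vector space
over $k$. By Burnside's theorem, $G$ spans $\End(V)$. This paper deals
with two questions on the case where $G$ is simple. The first is whether
the semisimple elements of $G$ already span $\End(V)$, apart from finitely
many exceptions. The second is whether they do so at least when certain
cohomology groups vanish.

\medskip
Both questions come from automorphy lifting theorems for Galois
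representations, in which the residual image is required to be adequate.
Following \cite{GHT2} and \cite{Th2}, the pair $(G,V)$ is \emph{adequate} if
\begin{itemize}
\item[(A1)] $H^1(G,k)=0$;
\item[(A2)] $H^1(G,\End(V)/k)=0$;
\item[(A3)] $\End(V)$ is spanned by the $p$-regular elements of $G$.
\end{itemize}
Thorne's original definition \cite{Th1} also required that $p\nmid\dim V$.
A pair satisfying (A3) is called \emph{weakly adequate}.

Guralnick, Herzig, Taylor and Thorne \cite[Appendix]{Th1} proved adequacy
for $p\geq 2\dim V+2$. Guralnick, Herzig and Tiep \cite{GHT1,GHT2} proved
weak adequacy for $\dim V<p$, and for all irreducible modules of
$SL_2(p^a)$ in the natural characteristic. It also holds if $G$ is
$p$-solvable and $p\nmid\dim V$, by a theorem of Guralnick \cite{Gu}.
Taylor asked whether (A3) is redundant. This was answered negatively in
\cite{Gu} and \cite{GG}, by means of groups with a large abelian normal
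subgroup.

Those constructions say nothing about simple groups. Here there is an
isolated example with $p=2$: the Tits group has an irreducible module of
dimension $2048$, but fewer than $2048^2$ elements of odd order, cf.\
\cite{Gu}. To our knowledge, no infinite family of simple groups violating
(A3) was known, nor any such group with $p$ odd. We show that the first
question has a negative answer in every characteristic.

\begin{thm}\label{main1}
Let $p$ be any prime, and let $q\equiv 1\pmod p$ be a prime power. Then the
simple group $PSL_{p+1}(q)$ has an irreducible module over $k$, of
dimension
$$\frac{q^{p+1}-1}{q-1}\cdot\prod_{i=1}^{p-1}(q^i-1),$$
which is not weakly adequate.
\end{thm}

The smallest of these modules has dimension $26$, for $SL_3(3)$ in
characteristic $2$.

\medskip
The second question is Taylor's question for simple groups, with adequacy
understood as above. Its answer is negative as well:

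\begin{thm}\label{main2}
Suppose that one of the following holds:

{\rm (i)} $p=2$ and $G=\Omega_7(q)$, where $q\equiv 3\pmod 4$ and $q>3$;

{\rm (ii)} $p=3$ and $G=PSU_5(q)$, where $q\equiv 2$ or $5\pmod 9$ and $q>2$.

\noindent Then $G$ has an irreducible module over $k$ that satisfies
{\rm (A1)} and {\rm (A2)}, but not {\rm (A3)}.
\end{thm}

The failure of (A3) is not confined to a few Lie types, nor to a few
modules of a given group.

\begin{thm}\label{main3}
Let $G$ be a simply connected untwisted Chevalley group over $\FF_q$, whose
root system is irreducible, of rank greater than $p$ and with Coxeter number
$h$. Suppose that $q\equiv 1\pmod p$ and $(q-1)_{p'}>h$. Then $G$ has an
irreducible module over $k$ which is not weakly adequate.
\end{thm}

\begin{thm}\label{main4}
Let $q\equiv 1\pmod p$. There is a constant $c=c(q)>0$ such that, for all
sufficiently large $n$ coprime to $q-1$, the proportion of irreducible
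$kSL_n(q)$-modules that are not weakly adequate is at least $c$.
\end{thm}

\begin{remar}
1) All our modules are imprimitive, of dimension divisible by $p$. We do not
decide whether (A3) can fail for a simple group when $p\nmid\dim V$.

2) We have no analogue of Theorem \ref{main2} for $p\geq 5$.
\end{remar}

Section 2 collects the preliminary lemmas. Theorems \ref{main1} and
\ref{main2} are proved in Section 3, Theorem \ref{main3} in Section 4, and
Theorem \ref{main4} in Section 5.

A non-abelian simple group is generated by its $p$-regular elements, but
its parabolic subgroups need not be. Our method is to carry this defect
from a parabolic subgroup to the whole group by Harish-Chandra induction.
Irreducibility and the vanishing of cohomology are then studied through the
action of parabolic subgroups on the eigenspaces of unipotent radicals.

\medskip
{\bf Notation.} The prime $p$ and the field $k$ are fixed, $q$ is a prime
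power coprime to $p$, and all modules are finite-dimensional over $k$. The
$p'$-part of an integer $m$ is $m_{p'}$. For a $kG$-module $V$, we write
$\mathcal{E}(G,V)$ for the span in $\End(V)$ of the $p$-regular elements
of $G$. If $Q\leq G$, then $V^Q$ is the space of $Q$-fixed vectors. When $Q$
is a $p'$-group we have $V=V^Q\oplus[V,Q]$, and the functor
$V\mapsto V^Q$ is exact. A module of a quotient group is identified with
its inflation. We write $\Ind_P^G W=\bigoplus_{x\in G/P}W_x$, where the
summand for the trivial coset is $W$ itself.

\section{Preliminaries}

Our first lemma rests on inspecting one matrix block of an induced module.
This device is used by Guralnick \cite{Gu}, for cosets that contain no
$p$-regular element.

\begin{lem}\label{block}
Let $P_0\leq P\leq G$, where $P_0$ is normal of index $p$ in $P$. Let $W$ be
a non-zero $kP$-module induced from $P_0$, and let $V=\Ind_P^GW$. Then
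$\mathcal{E}(G,V)\neq\End(V)$.
\end{lem}

\begin{proof}
Every $p$-regular element of $P$ lies in $P_0$, and $P_0$ stabilizes a
proper non-zero subspace of $W$. Hence $\mathcal{E}(P,W)\neq\End(W)$.

Let $\pi:\End(V)\to\End(W)$ be the surjective linear map that takes an
endomorphism to its diagonal block at the trivial coset. If $g\notin P$
then $\pi(g)=0$, and if $g\in P$ then $\pi(g)=g|_W$. Therefore
$\pi(\mathcal{E}(G,V))=\mathcal{E}(P,W)$, and the claim follows.
\end{proof}

Irreducible induced modules of quasi-simple groups are studied in detail in
\cite{HHM}. In Section 3 the following standard criterion suffices.

\begin{lem}\label{irr}
Let $P\leq G$, let $Q$ be a normal $p'$-subgroup of $P$, and set $L=P/Q$.
Let $W$ be an irreducible $kL$-module and $V=\Ind_P^GW$. Write
$V^Q=W\oplus W'$, where $W'=(\bigoplus_{x\neq P}W_x)^Q$. Suppose that $L$ has
a central $p'$-subgroup $A$ whose character on $W$ does not occur in $W'$.
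(If $W'=0$, one may take $A=1$.) Then $V$ is irreducible, and
$\Ext^1_G(V,V)\cong\Ext^1_L(W,W)$.
\end{lem}

\begin{proof}
Let $X$ be a non-zero submodule of $V$. By Frobenius reciprocity there is a
non-zero $P$-homomorphism $X\to W$. It vanishes on $[X,Q]$, so $W$ is a
quotient of $X^Q$. By the hypothesis on $A$ we have $X^Q\cap W\neq 0$. Hence
$W\subseteq X$ and $X=V$.

Shapiro's lemma and the exactness of $Q$-invariants give
$$\Ext^1_G(V,V)\cong\Ext^1_P(W,V)\cong\Ext^1_L(W,V^Q).$$
Every extension of $W$ by $W'$ is split by the eigenspaces of $A$, so the
result follows.
\end{proof}

The next lemma supplies the modules to be induced. The irreducibility in it
goes back to James \cite{Ja}, and the splitting on a subgroup of index $p$
is a special case of results of Kleshchev and Tiep \cite{KT}. We include a
short proof.

\begin{lem}\label{cusp}
Let $q\equiv 1\pmod p$. Then $L=GL_p(q)$ has an irreducible module $W$ of
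dimension $\prod_{i=1}^{p-1}(q^i-1)$ such that:

{\rm (i)} $W$ is induced from a normal subgroup of index $p$ that contains
$Z(L)$;

{\rm (ii)} $W^R=0$ for the unipotent radical $R$ of every proper parabolic
subgroup of $L$;

{\rm (iii)} $Z(L)$ acts trivially on $W$, and $W$ is a constituent of the
reduction modulo $p$ of a unipotent character of $L$.
\end{lem}

\begin{proof}
We recall some facts on complex characters, see \cite{Gr}, \cite{Gel} and
\cite{DL}. Let $T=\FF_{q^p}^\times$, with norm map $N:T\to\FF_q^\times$. A
character $\theta$ of $T$ with $p$ distinct conjugates $\theta^{q^i}$
determines an irreducible cuspidal character $\pi_\theta=\pm R_T^L(\theta)$
of the stated degree, with central character $\theta|_{\FF_q^\times}$. We
have $\pi_{\theta^q}=\pi_\theta$ and
$\pi_\theta\cdot(\mu\circ\det)=\pi_{\theta\cdot(\mu\circ N)}$ for every
character $\mu$ of $\FF_q^\times$. Let $M_m\leq GL_m(q)$ be the group of
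matrices with last row $(0,\ldots,0,1)$. Let $\Gamma_m$ be its
representation induced from the character
$u\mapsto\psi(\sum_i u_{i,i+1})$ of the unitriangular group, where $\psi$ is
a non-trivial additive character of $\FF_q$. Then $\pi_\theta|_{M_p}$ is
the character of $\Gamma_p$.

Take $\mu$ of order $p$. Then $\mu\circ N$ has order $p$, and it is trivial
on $\FF_q^\times$ because $N(a)=a^p$ there. So $\mu\circ N=\theta^{q-1}$ for
some $\theta$. Replacing $\theta$ by its $p$-part, we may assume that it has
$p$-power order. The characters $\theta^{q^i}=\theta\cdot(\mu\circ N)^i$,
$0\leq i<p$, are distinct, and $\pi_\theta\cdot(\mu\circ\det)=\pi_\theta$. By
Clifford theory, $\pi_\theta=\Ind_{L_0}^L\pi_0$ for a character $\pi_0$ of
$L_0=\ker(\mu\circ\det)$. Let $W$ be induced from a reduction modulo $p$ of
$\pi_0$. Then $W$ is a reduction of $\pi_\theta$, and (i) holds. So does
(ii), since $R$ is a $p'$-group.

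To prove irreducibility, we show that $\Gamma_m$ is irreducible over $k$.
This is clear for $m=1$. For $m>1$ write $M_m=B\rtimes GL_{m-1}(q)$, with
$B\cong\FF_q^{m-1}$. The character $\lambda:b\mapsto\psi(b_{m-1})$ of the
abelian $p'$-group $B$ has stabilizer $BM_{m-1}$, and $\Gamma_m$ is induced
from the representation $\lambda\otimes\Gamma_{m-1}$ of this stabilizer.
The claim follows by induction and Clifford theory.

Finally, $Z(L)$ acts on $W$ by scalars of $p$-power order, hence trivially.
As $\theta$ has $p$-power order, the character formula
\cite[Theorem 4.2]{DL} shows that $R_T^L(\theta)$ and $R_T^L(1)$ agree on
$p$-regular elements. Since $R_T^L(1)$ is an integral combination of
unipotent characters, (iii) follows.
\end{proof}

\section{Classical groups}

\subsection{The groups $PSL_{p+1}(q)$}

\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
Let $G=SL_{p+1}(q)$, with natural module $F$, and let $P$ be the stabilizer
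of a point $x_0=\langle e\rangle$. The action on $F/x_0$ maps $P$ onto
$GL_p(q)$. Its kernel $Q$ consists of the maps $v\mapsto v+f(v)e$, where $f$
is a linear form with $f(e)=0$. Let $W$ be as in Lemma \ref{cusp}, and set
$V=\Ind_P^GW$. Then $V$ has the required dimension, and $Z(G)$ acts
trivially on it.

The summands $W_x$ are indexed by the points $x$ of the projective space.
The $Q$-orbit of $x$ contributes to $V^Q$ a space isomorphic to
$W_x^{Q_x}$, where $Q_x$ is the stabilizer of $x$ in $Q$. Let $x\neq x_0$.
Then $Q_x$ corresponds to the forms $f$ that vanish on $x_0+x$. So it
induces on $F/x$ the full unipotent radical of the stabilizer of the point
$(x_0+x)/x$. As $\dim F/x=p\geq2$, Lemma \ref{cusp}(ii) gives $W_x^{Q_x}=0$.

Thus $V^Q=W$, and $V$ is irreducible by Lemma \ref{irr}. It is not weakly
adequate, by Lemmas \ref{cusp}(i) and \ref{block}.
\end{proof}

For Theorem \ref{main2} we need inducing modules without self-extensions.
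These come from the groups $Sp_4(q)$ and $SU_3(q)$.

\subsection{The groups $Sp_4(q)$ in characteristic $2$}

In this subsection $p=2$ and $S=Sp_4(q)$, where $q>3$ is odd. Fix a
symplectic basis $e_1,e_2,f_1,f_2$. For $i=1,2$, let
$S_i=Sp(\langle e_i,f_i\rangle)\cong SL_2(q)$; these groups are perfect and
commute with each other. Let $Q_i$ be the unipotent radical of the
stabilizer of $\langle e_i\rangle$. It is a Heisenberg group, whose center
$Z_i$ is a root subgroup of $S_i$. Let $M=N\rtimes GL_2(q)$ be the stabilizer
of $\langle e_1,e_2\rangle$. Then $M$ is maximal in $S$ and contains $Q_1$
and $Q_2$, and the abelian group $N$ contains $Z_1\times Z_2$.

We use the Schr\"odinger models of the Weil representations over $k$, see
\cite{Ger} and \cite{GMST}. Identify $N$ with the additive group of quadratic
forms on $\FF_q^2$, and fix a non-trivial character
$\psi:\FF_q\to k^\times$. Let $W_1$ be a reduction of the corresponding Weil
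representation of degree $(q^2-1)/2$. Then $W_1|_N$ is the sum of the distinct
characters
\begin{equation}\label{chars}
b\mapsto\psi(b(x)),\qquad x\in(\FF_q^2\setminus\{0\})/\{\pm1\}.
\end{equation}
These are permuted transitively by $M$, so $W_1$ is irreducible. Let $W_2$ be
the conjugate of $W_1$ by a similitude with non-square multiplier $\nu$. Its
$N$-characters are $b\mapsto\psi(\nu b(x))$, and none of them occurs in
(\ref{chars}). Note that $Z_1Z_2$ fixes no non-zero vector of $W_1$ or $W_2$.

By a \emph{full Weil module} of $SL_2(q)$ we mean a Weil representation
$\omega$ on the $q$-dimensional space of all functions $\FF_q\to k$. A root
subgroup $Z$ acts by multiplication by the functions $\chi(bx^2)$,
$b\in\FF_q$, for some non-trivial character $\chi$. The diagonal torus acts
by rescaling $x$, and a Weyl element acts by a multiple of the Fourier
transform. Let $\delta_x$ be the characteristic function of $x$. We record
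two properties.

\smallskip
(a) \emph{The module $\omega$ is generated by $[\omega,Z]$.} Indeed,
$[\omega,Z]$ is the hyperplane of functions vanishing at $0$, and this is not
stable under the Fourier transform.

\smallskip
(b) \emph{The matrix $-1$ acts trivially on every quotient of $\omega$ that
has no non-zero $Z$-fixed vector.} Indeed, the kernel contains $\delta_0$. So
it contains the constant functions, and also their $Z$-eigencomponents
$\delta_x+\delta_{-x}=\delta_x-\delta_{-x}$, $x\neq0$.

\smallskip
The eigenspace analysis in the next proof is in the manner of \cite{GMST}.

\begin{lem}\label{sp4}
$\Ext^1_S(W_i,W_j)=0$ for all $i,j\in\{1,2\}$.
\end{lem}

\begin{proof}
Let $E$ be a $kS$-module with a submodule $E'\cong W_j$ such that
$E/E'\cong W_i$.

\smallskip
1) Let $\chi$ be a non-trivial character of $Z_1$, with eigenspace $E_\chi$.
The group $Q_1$ has a unique irreducible module $\omega_\chi$ lying above
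$\chi$. It extends to $Q_1S_2$, with $S_2$ acting as on a full Weil module.
Hence $E_\chi\cong\omega_\chi\otimes X_\chi$ for some $kS_2$-module $X_\chi$.
By (\ref{chars}), the $\chi$-eigenspace of each of $W_1,W_2$ has dimension $q$
or $0$. So the composition factors of $X_\chi$ are one-dimensional, and the
perfect group $S_2$ acts trivially on $X_\chi$.

Every $Q_1$-submodule of $E_\chi$ has the form $\omega_\chi\otimes X'$ for a
subspace $X'$ of $X_\chi$. Therefore every $Q_1$-submodule of $[E,Z_1]$ is
$S_2$-stable, and is a direct sum of full Weil modules of $S_2$. The same
holds with the indices $1$ and $2$ interchanged.

\smallskip
2) We show that every $M$-submodule $C$ of $E$ is $S$-stable. Set
$C_1=[C,Z_1]$, $C_2=[C,Z_2]$ and $D=C_1\cap C_2$. Then $C=C_1+C_2$, since
$E^{Z_1Z_2}=0$. Also $D=[C_1,Z_2]=[C_2,Z_1]$. By 1) and (a),
$$C_1=kS_2\cdot D,\qquad C_2=kS_1\cdot D.$$
Let $X=k[S_1\times S_2]\cdot D=kS_1\cdot C_1=kS_2\cdot C_2$. As $Z_2$ commutes
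with $S_1$, we have $[X,Z_2]=kS_1\cdot[C_1,Z_2]=C_2$. Similarly
$[X,Z_1]=C_1$. Hence $X=C_1+C_2=C$, and $C$ is stable under
$\langle M,S_1\rangle=S$.

\smallskip
3) By 2), it suffices to split $E$ over $M$. If $i\neq j$, the eigenspaces
of $N$ do this. So let $i=j$. Choose a character $\tau$ of $N$ that occurs in
$E$ and is trivial on $Z_2$, and set $\chi=\tau|_{Z_1}$. The
$\tau$-eigenspace $Y$ has dimension $2$, and by (\ref{chars}) we have
$$Y=E_\chi^{Z_2}=\delta_0\otimes X_\chi.$$
The stabilizer $K$ of $\tau$ in $GL_2(q)$ is generated by the central
involution $z$ of $S_1$, the diagonal torus $T_2$ of $S_2$, and a root
subgroup $R\leq[K,K]$ of order $q$. We claim that $K$ acts trivially on $Y$.

For $T_2$ this is clear from $Y=\delta_0\otimes X_\chi$. As $K$ stabilizes
the line $Y\cap E'$, the group $R$ acts unipotently on $Y$. Being of odd
order, it acts trivially. Next, 2) with $C=E$ gives $E=kS_2\cdot[E,Z_2]$. So,
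as an $S_1$-module, $E$ is a sum of quotients of full Weil modules, and the
same is true of its direct summand $E^{Z_2}$. This summand has no non-zero
$Z_1$-fixed vector. By (b), $z$ acts trivially on it, and hence on $Y$. This
proves the claim.

It follows that $Y\cap E'$ has an $NK$-stable complement in $Y$. Since
$E|_M=\Ind_{NK}^MY$ and $E'|_M=\Ind_{NK}^M(Y\cap E')$, the extension splits
over $M$.
\end{proof}

\subsection{The groups $SU_3(q)$ in characteristic $3$}

In this subsection $p=3$ and $S=SU_3(q)$, where $q>2$ and $q\equiv2$ or
$5\pmod9$. Set $d=(q-1)(q^2-q+1)/3$; this is coprime to $3$. We use two
known results on the principal $3$-block of $PSU_3(q)$.

By Geck \cite{Ge}, the three cuspidal characters of degree $d$ reduce to
pairwise non-isomorphic irreducible modules $W_1,W_2,W_3$ in this block. They
are permuted transitively by $PGU_3(q)$. By Koshitani and Kunugi \cite{KK}, the
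block is Morita equivalent to the group algebra of the Frobenius group
$3^2\rtimes Q_8$.

\begin{lem}\label{su3}
$\Ext^1_S(W_i,W_j)=0$ for all $i,j\in\{1,2,3\}$.
\end{lem}

\begin{proof}
The group $3^2\rtimes Q_8$ has four irreducible modules of dimension $1$,
and one of dimension $2$, say $D$. For irreducible $X,Y$ we have
$\Ext^1(X,Y)\cong\Hom_{Q_8}(D\otimes X,Y)$. This is non-zero precisely when
exactly one of $X,Y$ is $D$. So the $\Ext$-graph of the block is a star with
four leaves and no loops. Its center is fixed by every automorphism, and
therefore $W_1,W_2,W_3$ are leaves. This proves the statement for $PSU_3(q)$.

It remains to show that a generator $z$ of $Z(S)\cong C_3$ acts trivially on
every extension $E$ of $W_i$ by $W_j$. Suppose not. Then $\varepsilon=z-1$
has square zero on $E$ and induces an isomorphism $W_i\to W_j$. Hence $E$ is
free of rank $d$ over $R=k[\varepsilon]/(\varepsilon^2)$, and $S$ acts
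$R$-linearly. As $S$ is perfect, the determinant $S\to R^\times$ is trivial.
But its value at $z$ is $(1+\varepsilon)^d=1+d\varepsilon\neq1$, a
contradiction.
\end{proof}

\subsection{The groups $\Omega_7(q)$ and $PSU_5(q)$}

Let $p$, $q$ and $G$ be as in Theorem \ref{main2}. We treat both cases
together, with the following notation:
$$\begin{array}{c|ccccc}
 & \tilde G & r & S & H & H_0\\ \hline
p=2 & Spin_7(q) & q & Spin_5(q)\cong Sp_4(q) & SO_5(q) & \Omega_5(q)\\
p=3 & SU_5(q) & q^2 & SU_3(q) & PGU_3(q) & PSU_3(q)
\end{array}$$
Thus $G=\tilde G/Z(\tilde G)$, $|H:H_0|=p$, and the $p$-part of $r-1$ is $p$.

Call a point of the natural module \emph{singular} if it is singular in the
orthogonal case, and isotropic in the unitary case. Let $x_0,x_\infty$ be
non-perpendicular singular points. Let $P=Q\rtimes L$ be the stabilizer of
$x_0$ in $\tilde G$, where $Q$ is the unipotent radical and $L$ also
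stabilizes $x_\infty$. The action on $x_0$ gives a surjection
$a:L\to\FF_r^\times$ with kernel $S$. The action on
$\langle x_0,x_\infty\rangle^\perp$ gives a surjection $L\to H$, which maps
$S$ onto $H_0$. Let $L_0$ be the preimage of $H_0$. Then $|L:L_0|=p$, and
$|L_0:S|=(r-1)/p$ is coprime to $p$.

The modules $W_1,\ldots,W_p$ of Subsections 3.2 and 3.3 are distinct
$H_0$-modules, permuted transitively by $H$. So $W=\Ind_{L_0}^LW_1$ is an
irreducible $kL$-module, inflated from $H$. Let $R\leq S$ be the unipotent
radical of the stabilizer of a singular point of
$\langle x_0,x_\infty\rangle^\perp$. Then
\begin{equation}\label{nofix}
W^R=0.
\end{equation}
For $p=3$ this holds because the $W_i$ are reductions of cuspidal characters.
For $p=2$ the group $R$ is conjugate to the subgroup $N$ of $Sp_4(q)$, and
we use (\ref{chars}).

Consider the transformations $\diag(t,\mathrm{Id},t^{-1})$ of
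$x_0\oplus\langle x_0,x_\infty\rangle^\perp\oplus x_\infty$. Here $t$ runs
over $\FF_q^\times$ if $p=3$, and over the non-zero squares of $\FF_q$ if
$p=2$. They form a cyclic $p'$-group of order at least $3$. For $p=2$ we
replace this group by its unique lift of odd order to $\tilde G$. In both
cases we obtain a central $p'$-subgroup $A$ of $L$.

Choose a character $\theta:L\to k^\times$ that factors through $a$ and
satisfies $\theta^2|_A\neq1$. We may assume that $\theta$ is trivial on
$Z(\tilde G)$. This is automatic unless $p=3$ and $5\mid q+1$. In that case
$5\nmid|A|$, and we replace $\theta$ by its $5'$-part.

\begin{prop}\label{rigid}
The module $V=\Ind_P^{\tilde G}(\theta\otimes W)$ is irreducible, and
$\Ext^1_{\tilde G}(V,V)=0$.
\end{prop}

\begin{proof}
Write $V=\bigoplus_xV_x$, where $x$ runs over the singular points. We compute
$V^Q$ orbit by orbit. The point $x_0$ contributes $\theta\otimes W$, on which
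$A$ acts by $\theta$.

Let $x\neq x_0$ be perpendicular to $x_0$. Choose a hyperbolic plane that
contains $x$ and is perpendicular to $x_0$, and let $F$ be its orthogonal
complement. In the isometry group of $F$, take the unipotent radical of the
stabilizer of $x_0$. This subgroup (or its unipotent lift to $\tilde G$)
lies in $Q$ and fixes $x$. Since $F\cong x^\perp/x$, it fixes no non-zero
vector of $V_x$, by (\ref{nofix}). So these points contribute nothing.

The points that are not perpendicular to $x_0$ form a single regular
$Q$-orbit. Its contribution is isomorphic to $V_{x_\infty}$ as an
$L$-module, and $A$ acts on $V_{x_\infty}$ by $\theta^{-1}$.

As $\theta^2|_A\neq1$, Lemma \ref{irr} applies. Hence $V$ is irreducible, and
$$\Ext^1_{\tilde G}(V,V)\cong\Ext^1_L(W,W)\cong
\bigoplus_{j=1}^p\Ext^1_{L_0}(W_1,W_j).$$
Since $|L_0:S|$ is coprime to $p$, restriction to $S$ is injective on each
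summand. The result now follows from Lemmas \ref{sp4} and \ref{su3}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
Let $V$ be as in Proposition \ref{rigid}. The center of $\tilde G$ acts
trivially, so $V$ is an irreducible $kG$-module. Condition (A1) holds as $G$
is perfect. The Schur multiplier of the perfect group $\tilde G$ is trivial
\cite[\S6.1]{GLS}, so $H^2(\tilde G,k)=0$. In the exact sequence
$$H^1(\tilde G,\End(V))\to H^1(\tilde G,\End(V)/k)\to H^2(\tilde G,k)$$
the first term is also zero, by Proposition \ref{rigid}. Hence the middle
term vanishes. Inflation is injective in degree $1$, so (A2) holds for $G$.
Finally, the $P$-module $\theta\otimes W$ is induced from $QL_0$, so (A3)
fails by Lemma \ref{block}.
\end{proof}

\section{Chevalley groups of arbitrary type}

Here we obtain irreducibility from block theory. Let $\GC$ be a connected
reductive group over $\FF_q$, with dual group $\GC^*$, and let $G,G^*$ be the
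groups of rational points. Let $s\in G^*$ be a semisimple $p'$-element. By
Brou\'e and Michel \cite{BM}, the Lusztig series of the elements $st$, with
$t$ a $p$-element of $C_{G^*}(s)$, together form a union of $p$-blocks. We say
that the $kG$-modules in these blocks \emph{belong to $s$}. Every irreducible
module belongs to a unique $G^*$-class of such elements. The next result is
the Harish-Chandra case of a theorem of Brou\'e and of Bonnaf\'e and Rouquier
\cite{BR}; see also \cite[Chapter 7]{HHM}.

\begin{lem}\label{morita}
Let $\LC$ be a rational Levi complement of a rational parabolic subgroup
$\PC$ of $\GC$. Let $s\in L^*$ be a semisimple $p'$-element with
$C_{\GC^*}(s)\leq\LC^*$. Then $\Ind_P^G$ is an equivalence from the
$kL$-modules belonging to $s$ to the $kG$-modules belonging to $s$.
\end{lem}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
1) We choose simple roots $\alpha_1,\ldots,\alpha_{p-1}$ that form a chain
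$J$ of type $A_{p-1}$, and a simple root $\beta\notin J$, such that
$$\langle\alpha_{p-1},\beta^\vee\rangle=-1,\qquad
\langle\alpha_i,\beta^\vee\rangle=0\quad(i<p-1).$$
This is possible whenever the Dynkin diagram has a subdiagram of type $A_p$.
As the rank exceeds $p$, the only other case is that of $F_4$ and $p=3$. There
we let $J$ consist of the two short simple roots, and let $\beta$ be the
adjacent long one.

Let $\PC$ and $\LC$ be the standard parabolic and Levi subgroups defined by
$J$. The adjoint quotient of $\LC$ gives a homomorphism $L\to PGL_p(q)$, whose
image contains $PSL_p(q)$. For $\zeta\in\FF_q^\times$, it sends
$\beta^\vee(\zeta)$ to the class of $\diag(1,\ldots,1,\zeta)$. So it is
surjective. Let $W$ be the inflation to $L$ of the module in Lemma
\ref{cusp}. It is irreducible, and it is induced from a normal subgroup of
index $p$. Unipotent characters inflate to unipotent characters, so $W$
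belongs to $1$.

\smallskip
2) Let $\lambda$ be the sum of the fundamental weights for the simple roots
outside $J$, viewed as a cocharacter of the dual torus. Take
$t\in\FF_q^\times$ of order $m=(q-1)_{p'}>h$, and set $s=\lambda(t)$.

For every root $\gamma$ we have
$|\langle\lambda,\gamma^\vee\rangle|\leq h-1$. So $\gamma^\vee(s)=1$ if and
only if $\gamma$ is a root of $\LC$. If an element $w$ of the Weyl group fixes
$s$, then $m$ divides $\langle w\lambda-\lambda,\alpha^\vee\rangle$ for each
simple root $\alpha$. These integers have absolute value at most $h$. Hence
$w\lambda=\lambda$, and $w$ lies in the Weyl group of $\LC$. It follows that
$C_{\GC^*}(s)=\LC^*$.

\smallskip
3) The central element $s$ of $\LC^*$ defines a linear character $\hat s$ of
$L$, of order coprime to $p$, and $\hat s\otimes W$ belongs to $s$. By Lemma
\ref{morita}, $\Ind_P^G(\hat s\otimes W)$ is irreducible. By Lemma
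\ref{block}, it is not weakly adequate.
\end{proof}

\section{The proportion of modules that are not weakly adequate}

Fix $q\equiv1\pmod p$. All constants in this section are positive and depend
only on $q$. Let $a_n$ be the number of irreducible $kGL_n(q)$-modules. Let
$b_n$ be the number of those that belong to an element $s$ without
eigenvalue $1$, and set $a_0=b_0=1$.

The irreducible modules belonging to $s$ are equal in number to the unipotent
characters of the centralizer of $s$, see \cite{FS}, \cite{Ja}. Writing
$\pi(j)$ for the number of partitions of $j$, we obtain
\begin{equation}\label{gen}
a_n=\sum_{j=0}^n\pi(j)b_{n-j},\qquad
\sum_{n\geq0}b_nt^n=\prod_f\prod_{i\geq1}(1-t^{i\deg f})^{-1}.
\end{equation}
Here $f$ runs over the monic irreducible polynomials over $\FF_q$, other than
$x$ and $x-1$, whose roots have order coprime to $p$.

\begin{lem}\label{count}
There is a constant $c$ such that $b_{n-p}\geq ca_n$ for all sufficiently
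large $n$.
\end{lem}

\begin{proof}
1) Let $\nu(d)=(q^d-1)_{p'}-1$, which is the sum of $\deg f$ over the
polynomials $f$ of degree dividing $d$. Logarithmic differentiation of the
product in (\ref{gen}) gives
\begin{equation}\label{rec}
nb_n=\sum_{j=1}^n\sigma_jb_{n-j},\qquad
\sigma_j=\sum_{i\mid j}i\,\nu(j/i).
\end{equation}
Set $v_n=b_n/q^n$ and $T_n=v_0+\cdots+v_n$. We have
$\sigma_j\leq q^j+j^2q^{j/2}\leq C_1q^j$, so $v_n\leq C_2T_n/(n+1)$ for all
$n\geq0$. In particular, $T_{n-K}/T_n\to1$ for every fixed $K$. Since
$(j+1)(n-j+1)\geq n$ for $0\leq j\leq n$, we also get
\begin{equation}\label{upper}
\frac{a_n}{q^n}\leq\frac{C_2T_n}{n}\sum_{j\geq0}(j+1)\pi(j)q^{-j}
=\frac{C_3T_n}{n}.
\end{equation}

\smallskip
2) If $p\nmid j$, then $q^j-1$ and $q-1$ have the same $p$-part. So there
is an integer $j_0$, which we take coprime to $p$, such that
$\sigma_j\geq\nu(j)\geq c_1q^j$ whenever $j\geq j_0$ and $p\nmid j$. Let
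$\Sigma_n$ be the sum of the $v_i$ with $i\leq n-j_0$ and
$i\not\equiv n\pmod p$. Then (\ref{rec}) gives $nv_n\geq c_1\Sigma_n$.

As $\nu(j_0)>0$, some $f$ has degree dividing $j_0$. Hence
$b_{i+j_0}\geq b_i$ by (\ref{gen}), that is, $v_i\leq q^{j_0}v_{i+j_0}$.
Applying this to the indices $i\leq n-2j_0$ with $i\equiv n\pmod p$, we find
that $T_{n-2j_0}\leq(1+q^{j_0})\Sigma_n$. For large $n$ it follows that
$v_n\geq c_2T_n/n$, and then that $v_{n-p}\geq c_3T_n/n$. Comparison with
(\ref{upper}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main4}}]
Let $P$ be a parabolic subgroup of $GL_n(q)$ with Levi complement
$L=GL_p(q)\times GL_{n-p}(q)$, and let $W$ be as in Lemma \ref{cusp}. Let $Y$
be one of the $b_{n-p}$ irreducible modules of $GL_{n-p}(q)$ that belong to
an element $s'$ without eigenvalue $1$. Then $W\otimes Y$ belongs to
$\diag(\mathrm{Id}_p,s')$, whose centralizer lies in the Levi subgroup. By
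Lemma \ref{morita}, the modules $\Ind_P^{GL_n(q)}(W\otimes Y)$ are irreducible
and pairwise non-isomorphic. By Lemma \ref{block}, none of them is weakly
adequate.

Since $n$ is coprime to $q-1$, we have
$GL_n(q)\cong\FF_q^\times\times SL_n(q)$. So every irreducible module of
$GL_n(q)$ stays irreducible on $SL_n(q)$, and every irreducible module of
$SL_n(q)$ has the same number of extensions. Restriction to a subgroup cannot
enlarge the span of the $p$-regular elements. The proportion in question is
therefore at least $b_{n-p}/a_n$, and the theorem follows from Lemma
\ref{count}.
\end{proof}

\end{document}
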